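\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Subluminal and superluminal waves of the $\phi^{4n}$-models]{Instability and long-time orbital stability of subluminal and superluminal periodic waves for $\phi^{4n}$-models}
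\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study periodic traveling waves of the $\phi^{4n}$-models, of any speed and amplitude, under co-periodic perturbations in the energy space. Chen and Palacios proved the orbital instability of the subluminal waves that circle the origin of the phase plane. We show that every non-constant subluminal wave is unstable, for every $C^2$ potential. For superluminal waves we prove a dichotomy. For each profile and almost every speed, either the wave is exponentially unstable, or perturbations of size $\varepsilon$ stay $O(\varepsilon)$-close to its orbit for times $\varepsilon^{-r}$, with $r$ arbitrary. Both cases occur. For $n\geq2$ the unstable speeds form a dense open set, while for small profiles the remaining speeds have positive measure.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model}
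This paper continues the study by Chen and Palacios \cite{CP} of the real scalar field equation
\begin{equation}\label{kg}
\partial_t^2\phi-\partial_x^2\phi+V'(\phi)=0,\qquad t\in\R,\quad x\in\T_L:=\R/L\Z .
\end{equation}
Our main examples are the $\phi^{4n}$-models, whose potentials are, after scaling,
\[
V_n(\phi):=\prod_{k=1}^n\Big(\phi^2-\big(k-\tfrac12\big)^2\Big)^2 .
\]
For $V\in C^2(\R)$, the Cauchy problem for $\vec\phi=(\phi_1,\phi_2)=(\phi,\partial_t\phi)$ is locally well-posed in the energy space $X:=H^1(\T_L)\times L^2(\T_L)$. The flow commutes with the translations $\tau_\theta\vec\phi:=\vec\phi(\cdot-\theta)$ and conserves the energy and the momentum
\[
\cE(\vec\phi):=\int_0^L\Big(\tfrac12\phi_2^2+\tfrac12\phi_{1,x}^2+V(\phi_1)\Big)dx,\qquad \cP(\vec\phi):=-\int_0^L\phi_{1,x}\phi_2\,dx .
\]

A traveling wave is a solution $\phi_c(x-ct)$, where $\phi_c$ is non-constant, $L$-periodic and satisfies
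\begin{equation}\label{ode}
(c^2-1)\phi_c''+V'(\phi_c)=0 .
\end{equation}
It is \emph{subluminal} if $|c|<1$ and \emph{superluminal} if $|c|>1$. For $V_n$ there are no waves with $|c|=1$. There are $2n-1$ families of subluminal waves, one around each local maximum of $V_n$. The superluminal waves circle one or several minima.

Palacios \cite{Pa} proved that the subluminal waves of the $\phi^4$-model are orbitally unstable, and de Loreno and Natali \cite{deNa} treated a $\phi^6$-model. The main theorem of \cite{CP} gives this instability for every $V_n$, for the family around the origin. These works use the theory of Grillakis, Shatah and Strauss \cite{GSS}, and they need the monotonicity of the period to know that the Morse index is one. When the index is two, the count can be inconclusive, as Lonardoni and Natali \cite{LN} recently observed for $V=-\cosh$.

For superluminal waves the Hessian of $\cE-c\cP$ has infinitely many directions of each sign, so \cite{GSS} does not apply, and these waves are left aside in \cite{CP}. The results that we know of are spectral. Jones, Marangell, Miller and Plaza \cite{JMMP} analyzed the spectrum on the whole line, in both regimes, by means of a Hill equation introduced by Scott \cite{Sc}. Marangell and Miller \cite{MM} showed that each high open gap of this equation produces unstable spectrum on the line when $|c|>1$. For co-periodic perturbations of superluminal $\phi^4$ waves, the computations in \cite{Liu} show both spectral stability and spectral instability.

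Long-time stability near a single linear mode of a nonlinear wave equation was proved in \cite{BN,GHLW}, on time scales determined by the small amplitude of the mode. Related results in high Sobolev norms concern plane waves of the Schr\"odinger equation \cite{FGL} and small KAM tori \cite{CGL}. Bernier and Gr\'ebert \cite{BG} constructed normal forms near the zero solution in the energy space. In the present paper the wave is fixed and need not be small, the perturbation is only in $X$, and the potential contains no free parameter.

\subsection{Main results}
Let $\vec\phi_c:=(\phi_c,-c\phi_c')$ and let $\cO:=\{\tau_\theta\vec\phi_c:\theta\in\R\}$ be its orbit. Distances are measured in $X$. We say that the wave is
\begin{itemize}
\item \emph{spectrally stable} if the linearization of \eqref{kg} in the moving frame has no eigenvalue in $X$ with positive real part;
\item \emph{exponentially unstable} if there are $\varepsilon_0,C>0$ such that, for every small $\delta>0$, some solution satisfies $\|\vec\phi(0)-\vec\phi_c\|_X\leq\delta$ and $\dist(\vec\phi(t),\cO)\geq\varepsilon_0$ at a time $0\le t\leq C|\log\delta|$;
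\item \emph{orbitally stable to all orders} if for every $r\in\N$ there are $C_r,\varepsilon_r>0$ such that, whenever $\dist(\vec\phi(0),\cO)\leq\varepsilon\leq\varepsilon_r$, the solution exists for $|t|\le\varepsilon^{-r}$ and
\[
\dist(\vec\phi(t),\cO)\leq C_r\varepsilon\qquad\text{for }|t|\leq\varepsilon^{-r}.
\]
\end{itemize}
Exponential instability implies orbital instability in the sense of \cite{CP}. Our first theorem removes the hypotheses on the potential and on the orbit from the main theorem of \cite{CP}.

\begin{thm}[Instability of all subluminal waves]\label{MT1}
Let $V\in C^2(\R)$, $L>0$ and $|c|<1$. Then every $L$-periodic traveling wave of speed $c$ is exponentially unstable. The linearization has a real eigenvalue $\lambda\geq\sqrt{(1-c^2)|\sigma_0|}$, where $\sigma_0<0$ is the lowest eigenvalue of $-(1-c^2)\partial_x^2+V''(\phi_c)$ on $\T_L$.
\end{thm}

The proof of this theorem is short, and most of the paper concerns superluminal waves. For these we assume that
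\begin{equation}\label{hyp}
V=V_1,\quad\text{or $V$ is a real polynomial of degree at least five.}
\end{equation}
This includes every $V_n$. By reflection we may take $c>1$. Every such wave has the form
\begin{equation}\label{curve}
\phi_c(x)=g\big(x/\sqrt{c^2-1}\big),\qquad L=T\sqrt{c^2-1},
\end{equation}
where the \emph{profile} $g$ is a non-constant solution of $g''+V'(g)=0$ with fundamental period $T$. As in \cite{CP}, each wave is perturbed at its own fundamental period $L$. We set
\[
\cS=\cS(g):=\{c>1:\ \text{the wave \eqref{curve} is spectrally stable}\}.
\]

\begin{thm}[Dichotomy for superluminal waves]\label{MT2}
Assume \eqref{hyp} and let $g$ be any profile. The wave \eqref{curve} is exponentially unstable if and only if $c\notin\cS$. For almost every $c\in\cS$ it is orbitally stable to all orders.
\end{thm}

\begin{thm}[The set of stable speeds]\label{MT3}
Assume \eqref{hyp}.
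\begin{enumerate}
\item For every profile, $\cS$ is bounded and relatively closed in $(1,\infty)$.
\item If $\deg V\geq5$, in particular for $V_n$ with $n\geq2$, then $\cS$ is nowhere dense for every profile.
\item Fix $c_1>1$. As $g$ shrinks to a non-degenerate local minimum of $V$, the Lebesgue measure of $(1,c_1)\setminus\cS(g)$ tends to zero.
\end{enumerate}
\end{thm}

Thus, for $n\geq2$, exponential instability extends to a dense open set of superluminal speeds. It does not extend to all of them: every $\phi^{4n}$-model has waves that are stable to all orders.

\begin{rem}
The theorems also cover the potentials $-\phi^2/2+\phi^{2n+2}/(2n+2)$ of \cite{deNa} and \cite[Section 6]{CP}. For $n=1$ this potential is $V_1$, up to scaling and an additive constant.
\end{rem}

\begin{rem}
We do not decide whether the waves with $c\in\cS$ are orbitally stable for \emph{all} times. Theorem \ref{MT2} shows that, for almost all of them, an instability would be slower than any power of the perturbation, as in Arnold diffusion. On the exceptional null subset of $\cS$ we only exclude exponential instability.
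\end{rem}

To prove stability we construct an almost conserved action and combine it with the energy, a strategy that goes back to \cite{BN}. The small divisors are treated by an idea of \cite{BG}. The main new difficulty is that the normal frequencies of a large wave are not explicit, so that they might be resonant for all $c$ at once. We exclude this by computing part of their monodromy as functions of a complex speed (Proposition \ref{indep}).

\subsection{Organization of this paper}
Section \ref{s:curves} normalizes the waves. Section \ref{s:spec} describes their spectrum and proves Theorem \ref{MT3}. In Section \ref{s:nonres} we diagonalize the linearized flow and bound the small divisors. Section \ref{s:stab} proves the stability statement of Theorem \ref{MT2}. Section \ref{s:inst} proves the rest of that theorem and Theorem \ref{MT1}.

\section{Curves of periodic solutions}\label{s:curves}

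Let $\phi_c$ be a wave with $c\neq\pm1$. We rescale $t$ and $x$ by the same factor so that the period becomes $2\pi$, and write $(L/2\pi)^2V=(c^2-1)W$. The equation and the wave become
\begin{equation}\label{norm}
\partial_t^2u-\partial_x^2u+(c^2-1)W'(u)=0,\qquad u=f(x-ct),\qquad f''+W'(f)=0,
\end{equation}
on $\T:=\T_{2\pi}$. Along the curve \eqref{curve}, both $W=(T/2\pi)^2V$ and $f=g(T\cdot/2\pi)$ are \emph{independent of $c$}. From now on $X$, $\cE$, $\cP$ and $\cO$ refer to \eqref{norm}, and
\[
\Phi:=(f,-cf'),\qquad q:=W''(f).
\]
Writing a solution as $\tau_{ct}(\Phi+w)$ and linearizing, we obtain $\partial_tw=Aw$, where
\[
A:=c\partial_x+\begin{pmatrix}0&1\\ \partial_x^2-(c^2-1)q&0\end{pmatrix},\qquad A\,\partial_x\Phi=0 .
\]
The group $e^{tA}$ preserves the symplectic form $\Omega(u,v):=\int_\T(u_1v_2-u_2v_1)\,dx$, which we extend bilinearly to complex vectors.

Let $\jb k:=\sqrt{1+k^2}$. For $\alpha=(k,\sigma)\in\Z\times\{\pm1\}$ put
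\[
\e_\alpha:=\frac{e^{ikx}}{\sqrt{4\pi}}\big(\jb k^{-1},-i\sigma\big),\qquad d_\alpha:=\sigma\jb k-ck .
\]
The $\e_\alpha$ form an orthonormal basis of the complexification of $X$, with $\overline{\e_{k,+}}=\e_{-k,-}$ and $\Omega(\overline{\e_\alpha},\e_\beta)=-i\sigma\jb k^{-1}\delta_{\alpha\beta}$. In this basis
\begin{equation}\label{split}
iA=\operatorname{diag}(d_\alpha)+B,\qquad Bw=i\big(0,(1-(c^2-1)q)w_1\big).
\end{equation}
The operator $B$ is compact and $|d_\alpha|$ is comparable to $|k|$ for large $|k|$. Hence $A$ has domain $H^2\times H^1$ and compact resolvent.

\section{Spectral analysis}\label{s:spec}

\subsection{The scalar operator}
We recall some Floquet theory for $-\partial_x^2-q$; see \cite{Ea,MW}. Its $2\pi$-periodic and antiperiodic eigenvalues are
\[
\mu_0<\mu_1^-\leq\mu_1^+<\mu_2^-\leq\mu_2^+<\cdots .
\]
Those of even index are periodic, and an eigenfunction of index $m$ has $m$ zeros in $[0,2\pi)$. The $m$-th gap is called open if $\mu_m^-<\mu_m^+$. We have $\mu_m^+-\mu_m^-=O(1/m)$, uniformly for $q$ in bounded subsets of $C^2$. The function $f'$ changes sign and lies in the kernel, so $\mu_0<0$. If $2\pi$ is the fundamental period of $f$, then $f'$ has two zeros and $0\in\{\mu_2^-,\mu_2^+\}$.

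Let $D(\kappa)$ be the trace of the monodromy matrix of
\begin{equation}\label{hill}
y''+(\kappa^2+q)y=0 .
\end{equation}
It is an even entire function, real on both axes, and
\begin{equation}\label{asym}
D(0)=2,\qquad D(\kappa)=2\cos2\pi\kappa+O\big(e^{2\pi|\im\kappa|}/|\kappa|\big).
\end{equation}
By Cauchy's estimates this expansion can be differentiated. As a function of $\kappa^2$, $D^2-4$ vanishes exactly at the eigenvalues above, with their multiplicities. We call $\kappa\neq0$ an \emph{edge} if $\kappa^2$ is a simple eigenvalue. Edges are real or purely imaginary, and $i\sqrt{-\mu_0}$ is one of them.

\begin{lem}\label{gaps}
Assume \eqref{hyp} and let $g$ be a profile. Then there is a real edge. If $\deg V\geq5$, infinitely many gaps are open.
\end{lem}

\begin{proof}
Let $d:=\deg V\geq5$ and suppose that only finitely many gaps are open. By the Its--Matveev formula \cite{IM}, $q=\mathrm{const}+2(\log\vartheta)''$ for an entire function $\vartheta$. So $q$ is meromorphic on $\C$, and at every $x_0\in\C$ the limit of $(x-x_0)^2q(x)$ is an even integer.

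We have $f'^2=2(E-W(f))$ for a constant $E$. Continue a local inverse $x(f)=\int df/\sqrt{2(E-W(f))}$ along a complex path that avoids the roots of $W=E$ and ends in a ray. The identity $q(x(f))=W''(f)$ persists. As $f\to\infty$, $x(f)$ tends to a finite point $x_0$, and the leading term of $W$ gives
\[
(x(f)-x_0)^2\,W''(f)\longrightarrow-\frac{2d(d-1)}{(d-2)^2}.
\]
Since $d-1$ and $d-2$ are coprime, $(d-2)^2$ must divide $d$. This is false for $d\geq5$.

For $V=V_1$ the profile is a rescaled Jacobi function $\mathrm{dn}$ or $\mathrm{cn}$ of modulus $k\in(0,1)$. Up to scaling, the operator is then $-\partial_x^2+6k^2\mathrm{sn}^2-b$, with $b=4+k^2$ or $b=1+4k^2$ respectively. The Lam\'e operator $-\partial_x^2+6k^2\mathrm{sn}^2$ has the simple periodic eigenvalue $2(1+k^2)+2\sqrt{1-k^2+k^4}$ (see \cite{In}), which exceeds both values of $b$.
\end{proof}

A \emph{phase} is a holomorphic germ $\varrho$ such that $2\cos2\pi\varrho=D$. Away from the edges all zeros of $D^2-4$ have even order. Hence phases exist at every point that is not an edge, and they continue along all paths avoiding the edges. Two phases at the same point differ by a sign and an integer. They all satisfy
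\begin{equation}\label{rhoprime}
(\varrho')^2=\frac{(D')^2}{4\pi^2(4-D^2)} .
\end{equation}
The right-hand side is holomorphic away from the edges. By \eqref{asym} it tends to $1$, as $N\to\infty$, on the annuli
\[
\mathcal A_N:=\big\{\kappa:\ \big||\kappa|-\tfrac N2-\tfrac14\big|\leq\tfrac18\big\}.
\]

\subsection{The matrix operator}
We use Scott's substitution \cite{Sc,JMMP}. The equation $Aw=\lambda w$ is equivalent to
\[
(\lambda-c\partial_x)^2w_1-w_1''+(c^2-1)qw_1=0,\qquad w_2=(\lambda-c\partial_x)w_1 .
\]
With $\lambda=i(c^2-1)\kappa$ and $w_1=e^{ic\kappa x}y$, this becomes \eqref{hill} with $y(x+2\pi)=e^{-2\pi ic\kappa}y(x)$. Up to a non-vanishing factor, the characteristic determinant of this problem is
\begin{equation}\label{evans}
F(\kappa,c):=D(\kappa)-2\cos2\pi c\kappa .
\end{equation}
So $i(c^2-1)\kappa$ is an eigenvalue of $A$ exactly when $F(\kappa,c)=0$. Its algebraic multiplicity is the order of the root, as for any such boundary problem \cite{Na,Ga}. Since $F$ is even and real in $\kappa$, \emph{the wave is spectrally stable if and only if all roots of $F(\cdot,c)$ are real}.

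From here to the end of Section \ref{s:stab} we assume \eqref{hyp} and consider the curve \eqref{curve}.

\begin{lem}\label{simple}
There is a countable set $\cC\subset\C$, containing $\pm1$, such that for $c\notin\cC$ the root $\kappa=0$ of $F(\cdot,c)$ is exactly double and all other roots are simple.
\end{lem}

\begin{proof}
The coefficient of $\kappa^2$ in $F$ vanishes for at most two values of $c$. There are countably many $\kappa\neq0$ with $D(\kappa)^2=4$, and each is a root for countably many $c$. Near any other zero with $\kappa\neq0$, the set $\{F=0\}$ is a graph $c=\varrho(\kappa)/\kappa$, on which $\partial_cF\ne0$. Multiple roots are then critical points of $\varrho(\kappa)/\kappa$. Countably many such graphs suffice, and a holomorphic function has countably many critical values.
\end{proof}

For $m\geq2$ let $\Gamma_m:=\{\kappa>0:\mu_m^-\leq\kappa^2\leq\mu_m^+\}$.

\begin{lem}\label{criterion}
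Let $c>1$. If $c\kappa\notin\frac m2+\Z$ for all $m\geq2$ and all $\kappa\in\Gamma_m$, then $c\in\cS$.
\end{lem}

\begin{proof}
There are arbitrarily large $R$ such that both numbers $(c\pm1)R$ are at distance at least $1/10$ from $\Z$. Let $N_\pm$ be their integer parts. By \eqref{asym} and Rouch\'e's theorem, $F$ has as many roots in $|\kappa|<R$ as
\[
2\cos2\pi\kappa-2\cos2\pi c\kappa=4\sin\big(\pi(c+1)\kappa\big)\sin\big(\pi(c-1)\kappa\big),
\]
namely $2+2N_++2N_-$.

Let $\rho(\kappa)$, $\kappa\geq0$, be the rotation number of \eqref{hill}. It is continuous, $\rho(0)=1$ and $\rho(\kappa)=\kappa+o(1)$ at infinity. For $\kappa>0$ it equals $m/2$ exactly on $\Gamma_m$, and $D=2\cos2\pi\rho$ outside these sets. On $(0,R)$ the function $c\kappa+\rho$ takes the values $2,\dots,N_+$, and $c\kappa-\rho$ takes the values $0,\dots,N_-$. Choose one point for each value. By hypothesis none of these points lies in a set $\Gamma_m$, so they are roots of $F$. They are distinct, because a coincidence would force $2\rho\in\Z$. Together with their negatives and the double root at zero, they exhaust the roots in $|\kappa|<R$.
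\end{proof}

\begin{proof}[Proof of Theorem \ref{MT3}]
(1) Non-real roots persist under small changes of $c$, so $\cS$ is relatively closed. By Lemma \ref{gaps} there is $\kappa_0>0$ with $|D(\kappa_0)|>2$. On a small disc centered at $\kappa_0$ take a phase $\varrho$; its imaginary part does not vanish there. For $c$ large choose $j\in\Z$ with $|j-c\kappa_0|\leq1$. The map $\kappa\mapsto(j-\varrho(\kappa))/c$ is a contraction of the disc, and its fixed point is a non-real root of $F$.

(2) This is a co-periodic counterpart of the instability found in \cite{MM}. Fix $c_0>1$ and let $m\to\infty$ through the indices of open gaps. Let $\kappa_m$ maximize $(-1)^mD$ on $\Gamma_m$. Then
\[
(-1)^mD(\kappa_m)>2,\qquad D'(\kappa_m)=0,\qquad\kappa_m=\tfrac m2+o(1).
\]
Choose $c_m\to c_0$ with $c_m\kappa_m\in\frac m2+\Z$. By \eqref{asym},
\[
F_m(s):=(-1)^mF(\kappa_m+s,c_m)=(-1)^mD(\kappa_m+s)-2\cos2\pi c_ms
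\]
converges locally uniformly to $2\cos2\pi s-2\cos2\pi c_0s$. The limit has a double zero at $s=0$, with second derivative $8\pi^2(c_0^2-1)>0$. So $F_m$ has two zeros tending to $0$, and it is convex on a fixed real interval around $0$. Since $F_m(0)>0$ and $F_m'(0)=0$, these zeros are not real. Hence $c_m\notin\cS$.

(3) As $g$ shrinks to the minimum, $q\to1$ in $C^2$. By the min-max principle, $\mu_m^\pm\to m^2/4-1$ uniformly in $m$. In particular $\Gamma_2\subset(0,1/c_1)$ eventually, and then the condition of Lemma \ref{criterion} for $m=2$ holds on $(1,c_1)$.

For $m\geq3$ we have $\Gamma_m=[a_m,b_m]\subset[m/3,m]$. The condition fails only if $c\in[h/b_m,h/a_m]$ for one of the $O(m)$ numbers $h\in\frac m2+\Z$ with $0<h\leq c_1b_m$. Each of these intervals has length $O((b_m-a_m)/m)$. Therefore
\[
\big|(1,c_1)\setminus\cS\big|\leq C\sum_{m\geq3}\frac{\mu_m^+-\mu_m^-}{m}.
\]
Each term tends to zero and is uniformly $O(m^{-2})$, so the sum tends to zero.
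\end{proof}

\section{Non-resonance for almost every speed}\label{s:nonres}

\subsection{Independence of the eigenvalues}
A \emph{branch} is a holomorphic function $\kappa(c)\not\equiv0$, defined on a disc, such that $F(\kappa(c),c)=0$. A branch cannot be constant.

\begin{prop}\label{indep}
Let $\kappa_1,\dots,\kappa_R$ be branches on the same disc, with $\kappa_i\not\equiv\pm\kappa_j$ for $i\neq j$. Then no non-trivial linear combination of them is a rational function of $c$.
\end{prop}

\begin{proof}
Suppose that $\sum\ell_i\kappa_i$ is rational and that all $\ell_i$ are non-zero. We continue this relation to $c=\infty$, where the branches have explicit labels, and then exchange branches in pairs. Away from the edges each branch satisfies $c\kappa=\varrho(\kappa)$ for some phase $\varrho$, so that
\begin{equation}\label{flow}
\big(\varrho'(\kappa)-c\big)\frac{d\kappa}{dc}=\kappa .
\end{equation}

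\smallskip
\textbf{Step 1: Branches continue along all polygonal paths in $\C\setminus\cC$.}
Such a path stays away from $\pm1$. By \eqref{rhoprime} and \eqref{flow}, $|d\kappa/dc|\leq CN$ when $\kappa\in\mathcal A_N$ and $N$ is large. So $c$ must travel a length of order at least $1/N$ while $\kappa$ crosses $\mathcal A_N$. The harmonic series diverges, hence $\kappa$ stays bounded. At the end of an interval of continuation, $\kappa$ therefore converges to a zero of $F(\kappa,c)/\kappa^2$. This zero is simple and different from $0$ by Lemma \ref{simple}, and the implicit function theorem continues the branch further.

\smallskip
\textbf{Step 2: The branches at infinity.}
Let $e_1$ and $e_2$ be the edges closest to $0$ on the positive real and the positive imaginary axis. The first one exists by Lemma \ref{gaps}. Let $\mathcal D$ be the plane without the four rays $\pm e_i[1,\infty)$, and let $\varrho_0$ be a phase on $\mathcal D$ with $\varrho_0(0)=0$. For $j\in\Z\setminus\{0\}$, $\sigma=\pm1$ and $|c|$ large, let $\kappa_{j,\sigma}(c)$ be the unique small solution of
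\begin{equation}\label{label}
c\kappa+\sigma\varrho_0(\kappa)=j .
\end{equation}
These functions are pairwise distinct, since $\varrho_0$ is not constant. As $\varrho_0$ is even or odd, $-\kappa_{j,\sigma}$ is one of $\kappa_{-j,\pm}$.

We claim that any branch, continued to infinity along a ray from the origin that avoids $\cC$, becomes some $\kappa_{j,\sigma}$. Along the ray,
\[
\frac{d\log\kappa}{d\log|c|}=-\frac{1}{1-\varrho'(\kappa)/c},
\]
which has negative real part if $|\varrho'|<|c|$. So $\kappa$ cannot cross a large annulus $\mathcal A_N$ outwards, and it is bounded. On compact sets without edges the right-hand side tends to $-1$. Thus each circle centered at $0$ that contains no edge is eventually crossed only inwards, and $|\kappa|$ converges. If $\kappa$ had a cluster point other than $0$ or an edge, every late visit near that point would lower $|\kappa|$ by a fixed amount. This is impossible, so $\kappa$ converges. Then $2\cos2\pi c\kappa=D(\kappa)$ converges, and so does the continuous function $c\kappa$. Hence $\kappa\to0$ and $c\kappa\to j\in\Z$, which gives \eqref{label}. Finally $j\ne0$ because $\kappa\not\equiv0$.

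\smallskip
\textbf{Step 3: The labels can be made large.}
Let $p_i\in\frac12\Z$ be the limit of $\varrho_0$ at $e_i$. We claim that $p_1\neq p_2$. If $0$ is a simple eigenvalue of $-\partial_x^2-q$, one of the intervals $(e_2^2,0)$ and $(0,e_1^2)$ is a gap, and the other lies in the spectrum on the line. Over the gap $\varrho_0$ is purely imaginary, so its limit is $0$. Over the other interval it is real and strictly monotone, so its limit is not $0$. If $0$ is a double eigenvalue, $\varrho_0$ is a real and strictly monotone function of $\kappa^2\in[e_2^2,e_1^2]$. The claim follows in both cases.

A turn around $e_i$ changes $\varrho_0$ into $2p_i-\varrho_0$. Successive turns around $e_1$ and $e_2$ therefore shift it by the non-zero integer $\pm2(p_1-p_2)$.

Near a generic point, $\kappa_1$ is the inverse of $\kappa\mapsto\varrho(\kappa)/\kappa$ for some phase $\varrho$. By the above, $\varrho$ can be continued to $j-\sigma\varrho_0$ with $|j|$ as large as we wish. Choose the path of continuation so that it avoids $0$, the edges and the critical points of $\varrho(\kappa)/\kappa$, and ends at $\kappa_{j,\sigma}(c^*)$, with $c^*$ far out on a ray as in Step 2. Along the image of this path in the $c$-plane, $\kappa_1$ continues to $\kappa_{j,\sigma}$. The same holds along a nearby polygonal path avoiding $\cC$. By Steps 1 and 2 we can continue the other branches along this path and the ray. We obtain a relation
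\begin{equation}\label{rel}
\sum_{j\geq1}\sum_{\sigma=\pm1}\ell(j,\sigma)\,\kappa_{j,\sigma}(c)=\text{a rational function of }c,
\end{equation}
in which $\ell$ has finite support. The largest $j$ in the support, which we call $M$, can be made arbitrarily large.

\smallskip
\textbf{Step 4: Exchange of two branches.}
Let $(e,p)$ be one of the pairs $(e_i,p_i)$, and put $c=\gamma/e$ and $\kappa=ex$. Then \eqref{label} reads $x=(j-\sigma\varrho_0(ex))/\gamma$. If $j/\gamma$ stays in a fixed compact subset of $e^{-1}\mathcal D$ and $|\gamma|$ is large, contraction gives a holomorphic solution $x=j/\gamma+O(1/\gamma)$.

Fix a small $\eta>0$, and then take $M$ large. All $\kappa_{j,\sigma}$ with $1\le j\leq(1+\eta)M$ continue in this way along real $\gamma$ from $+\infty$ to $\gamma_*:=(1+2\eta)M$. Those with $j\leq(1-4\eta)M$ extend holomorphically to the disc $\mathbb D:=\{|\gamma-M|<3\eta M\}$.

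For the remaining $j$ we have $x=1+O(\eta)$ at $\gamma_*$. Since $e$ is a simple zero of $D^2-4$, the equation $D(ex)=2\cos2\pi(p+\zeta)$ defines an even holomorphic function $x=\xi(\zeta)$ near $\zeta=0$, with $\xi(0)=1$ and $\xi''(0)\neq0$. In the variable $\zeta=\sigma(\varrho_0(ex)-p)$, equation \eqref{label} becomes
\begin{equation}\label{local}
\gamma=\frac{h-\zeta}{\xi(\zeta)},\qquad h:=j-\sigma p\in p+\Z .
\end{equation}
Divided by $h$, the right-hand side tends to $1/\xi(\zeta)$ as $M\to\infty$. Apply Rouch\'e's theorem on a fixed small $\zeta$-disc, with $\eta$ small in terms of its radius. It shows that \eqref{local} has exactly two solutions for each $\gamma\in\mathbb D$, and that the right-hand side has exactly one critical point, which is non-degenerate. This point is $O(1/h)$, and the critical value is $\gamma_h=h+O(1/h)$. In particular, different $h$ give different critical values.

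Let $|h-M|\leq\eta M/2$. The two solutions of \eqref{local} near $\gamma_*$ correspond to $\kappa_{h+p,+}$ and $\kappa_{h-p,-}$. A loop in $\mathbb D$ around $\gamma_h$ alone exchanges these two branches and fixes all others in \eqref{rel}. The right-hand side of \eqref{rel} is single-valued, so
\[
\ell(h+p,+)=\ell(h-p,-).
\]
We use this for both $p=p_1$ and $p=p_2$. It follows that $\ell(\cdot,+)$ and $\ell(\cdot,-)$ are periodic near $M$, with period $2|p_1-p_2|\geq1$. They vanish for $j>M$, hence also for $j=M$. This contradicts the definition of $M$.
\end{proof}

\subsection{High frequencies}
Fix a compact interval $I\subset(1,\infty)$. We look for eigenvectors $v_k$ of $A$ such that
\begin{equation}\label{decay}
\big|(v_k-\e_{k,+},\e_{l,\sigma})_X\big|\leq C_N\jb k^{-1}\jb{k-l}^{-N}\qquad\text{for all }l,\sigma,N .
\end{equation}

\begin{lem}\label{high}
For large $K$ there are increasing sets $I_K\subset I$, whose union has full measure in $I$, with the following property. For $c\in I_K$ and $|k|>K$ there is a solution of $Av_k=-i\nu_kv_k$ satisfying \eqref{decay}. Moreover $\nu_k+ck=|k|+O(1/|k|)$, and $c\mapsto\nu_k+ck$ is Lipschitz on $I_K$. All constants are independent of $k$, $K$ and $c$.
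\end{lem}

\begin{proof}
We let $c$ vary in a small complex neighborhood of $I$, and write $\alpha=(k,\sigma)$ and $\beta=(l,\sigma')$. As $q$ is analytic, there is $a>0$ such that the matrix of $B$ in \eqref{split} satisfies $|B_{\beta\alpha}|\leq C\jb k^{-1}e^{-2a|k-l|}$. The constant $\delta>0$ below may decrease from line to line.

\smallskip
\textbf{Step 1: Approximate eigenvectors.}
Choose $\eta>0$ small. For large $|k|$, the differences $|d_\beta-d_\alpha|$ are bounded below on the block $\{\beta\neq\alpha:|l-k|\leq\eta|k|\}$. We seek $u=\e_\alpha+\sum u_\beta\e_\beta$, with $\beta$ in this block, and a number $\tilde\nu_\alpha$ such that
\[
\tilde\nu_\alpha=d_\alpha+(Bu)_\alpha,\qquad u_\beta=\frac{(Bu)_\beta}{\tilde\nu_\alpha-d_\beta}.
\]
On such vectors $B$ has norm $O(1/|k|)$ in the $\ell^2$ space with weight $e^{a|l-k|}$. Contraction gives a solution $u=u^\alpha$, holomorphic in $c$, for which $\tilde\nu_\alpha-d_\alpha$ and the weighted norm of $u^\alpha-\e_\alpha$ are $O(1/|k|)$. By Cauchy's estimate, $\partial_c\tilde\nu_\alpha=-k+O(1/|k|)$. The error $(iA-\tilde\nu_\alpha)u^\alpha$ is the part of $Bu^\alpha$ with $|l-k|>\eta|k|$, so its norm is $O(e^{-\delta|k|})$.

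For $|k|$ below a large fixed threshold put $u^\alpha:=\e_\alpha$ and $\tilde\nu_\alpha:=d_\alpha$. The map $S:\e_\alpha\mapsto u^\alpha$ is then close to the identity on $X$ and on $H^2\times H^1$, and
\[
S^{-1}(iA)S=\Lambda+B',\qquad\Lambda:=\operatorname{diag}(\tilde\nu_\alpha),\qquad\|B'\e_\alpha\|_X\leq Ce^{-\delta|k|}.
\]

\smallskip
\textbf{Step 2: Separation.}
Let $I_K$ be the set of $c\in I$ such that $|\tilde\nu_\alpha-\tilde\nu_\beta|\geq|k|^{-3}$ whenever $|k|>K$ and $\beta\neq\alpha$. This inequality is automatic if $|l-k|\leq\eta|k|$ or $|l|\geq C|k|$. For each of the $O(|k|)$ other indices $\beta$, the difference has derivative $l-k+O(1)$ in $c$, so the inequality fails on a set of measure $O(|k|^{-4})$. Hence $|I\setminus I_K|=O(K^{-2})$.

\smallskip
\textbf{Step 3: Exact eigenvectors.}
Let $\alpha=(k,+)$ with $|k|>K$, and let $c\in\C$ be within $|k|^{-5}$ of $I_K$. On the circle $|\nu-\tilde\nu_\alpha|=|k|^{-3}/4$ we have $|\tilde\nu_\beta-\nu|\geq|k|^{-3}/4$ for all $\beta$, and $|\tilde\nu_\beta-\nu|\geq\delta|k|$ if $|l|\leq\delta|k|$. So $B'(\Lambda-\nu)^{-1}$ has Hilbert--Schmidt norm $O(1/|k|)$. Consequently the resolvent of $\Lambda+sB'$, $0\leq s\leq1$, is $O(|k|^3)$ on this circle. The Riesz projection $\Pi$ of $\Lambda+B'$ thus has rank one and bounded norm.

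Let $\nu_k$ be the enclosed eigenvalue. The resolvent identity gives $\Pi\e_\alpha=\e_\alpha+O(e^{-\delta|k|})$. From $(\nu_k-\tilde\nu_\alpha)\Pi\e_\alpha=\Pi B'\e_\alpha$ we get $\nu_k-\tilde\nu_\alpha=O(e^{-\delta|k|})$. This difference is holomorphic in $c$. It is therefore uniformly Lipschitz on $I_K$: use Cauchy's estimate for points closer than $|k|^{-5}/2$, and the uniform bound for the others.

Put $v_k:=S\Pi\e_\alpha$. Then $v_k-u^\alpha=O(e^{-\delta|k|})$ in $X$. Both $v_k$ and $u^\alpha$ are $O(|k|^s)$ in $H^{s+1}\times H^s$ for every $s$, the first by the eigenvalue equation and the second by its Fourier support. By interpolation, their difference is $O(|k|^{-N})$ in each of these spaces, for every $N$. This proves \eqref{decay}.
\end{proof}

\subsection{Diagonalization and small divisors}
Let $\Z':=\Z\setminus\{1\}$. Let $\h$ be the real Hilbert space of complex sequences $z=(z_k)_{k\in\Z'}$, with norm and symplectic form
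\[
\|z\|^2:=\sum\jb k|z_k|^2,\qquad\Omega_\h(z,z'):=2\im\sum\overline{z_k}z_k' .
\]
Let $X_0$ be the generalized kernel of $A$, and let $X_1$ be its $\Omega$-orthogonal complement.

\begin{prop}\label{diag}
For almost every $c\in\cS$ we have $X=X_0\oplus X_1$ and $\dim X_0=2$. Moreover there are smooth eigenvectors, $A\psi_k=-i\nu_k\psi_k$ with $\nu_k\in\R$, and integers $n_k$, indexed by $k\in\Z'$, with the following properties.
\begin{enumerate}
\item The map $\Psi z:=\sum(z_k\psi_k+\overline{z_k\psi_k})$ is a symplectic isomorphism from $\h$ onto $X_1$. The vectors $\jb k^{-1/2}\psi_k$ satisfy \eqref{decay}.
\item We have $n_k=k$ for large $|k|$. The numbers $\omega_k:=\nu_k+cn_k$ satisfy $\omega_k\geq1$ and $\omega_k=|k|+O(1/\jb k)$.
\item For every $r\in\N$ there are $\gamma,b>0$ such that
\begin{equation}\label{div}
|mc\pm\omega_{k_1}\pm\dots\pm\omega_{k_s}|\geq\gamma|m|^{-b}
\end{equation}
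for all $m\in\Z\setminus\{0\}$, $0\leq s\leq r$, $k_1,\dots,k_s\in\Z'$ and all signs.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to consider $c\in(\cS\cap I_K)\setminus\cC$ with $K$ large.

(1) By \eqref{decay} and Schur's test, the vectors $v_k,\overline{v_k}$ with $|k|>K$, together with the $\e_{k,\sigma}$ with $|k|\leq K$, are the image of an orthonormal basis under an operator $\mathrm{Id}+O(1/K)$. So the real vectors in the closed span of the former make up a subspace $X_{\rm high}$ of codimension $4K+2$.

The non-zero eigenvalues of $A$ are simple and purely imaginary. Two generalized eigenvectors are $\Omega$-orthogonal unless their eigenvalues add up to zero. Also $i\Omega(\overline{v_k},v_k)=\jb k^{-1}(1+O(1/|k|))$. Let $\psi_k$ be the positive multiple of $v_k$ with $i\Omega(\overline{\psi_k},\psi_k)=1$. By \eqref{decay}, the coefficients $z_k=i\Omega(\overline{\psi_k},u)$ define a bounded $\Omega$-orthogonal projection of $X$ onto $X_{\rm high}$.

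The kernel of this projection has dimension $4K+2$. It is symplectic and invariant under $e^{tA}$, so it consists of smooth vectors. By Lemma \ref{simple} it is the $\Omega$-orthogonal sum of the plane $X_0$ and of $2K$ planes belonging to pairs of conjugate eigenvalues. In each pair choose an eigenvector $\psi$ with $i\Omega(\overline\psi,\psi)=1$, and label these vectors by the $k\in\Z'$ with $|k|\leq K$. This proves (1).

(2) Put $n_k:=k$ for $|k|>K$. For $|k|\leq K$ choose $n_k$ so large that $\omega_k\geq1$.

(3) There are countably many branches on discs with rational center and radius, because a branch is determined by its value at a point outside $\cC$. The numbers $-\nu_k/(c^2-1)$ are values of such branches, and their moduli are distinct. By Proposition \ref{indep}, each possible integer relation between $1$, $c$ and finitely many of the $\nu_k$ holds only at isolated values of $c$. After removing a countable set of speeds, these numbers are therefore linearly independent over $\mathbb Q$. Hence
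\begin{equation}\label{nonzero}
\Delta(c):=mc\pm\omega_{k_1}\pm\dots\pm\omega_{k_s}\notin\Z\qquad\text{if }m\neq0 .
\end{equation}

Split the remaining speeds into countably many sets $E$, such that on each of them the $n_k$ are constant and the $\nu_k$ with $|k|\leq K$ are given by fixed branches on compact subsets of their discs. By Lemma \ref{high}, all the $\omega_k$ have a common Lipschitz constant $C_E$ on $E$. If $|m|\geq2rC_E$, then
\[
\tfrac12|m||c-c'|\leq|\Delta(c)-\Delta(c')|\leq2|m||c-c'|\qquad(c,c'\in E).
\]
So the set $\{c\in E:\dist(\Delta(c),\Z)<\delta\}$ has outer measure $O(\delta)$. Let $N:=\max(|m|,|k_1|,\dots,|k_s|)$. There are $O(N^r)$ expressions $\Delta$ with a given $N$. By the Borel--Cantelli lemma and \eqref{nonzero}, for almost every $c\in E$ there is $\gamma_0>0$ such that
\begin{equation}\label{weak}
\dist(\Delta(c),\Z)\geq\gamma_0N^{-r-2}\qquad\text{whenever }|m|\geq2rC_E .
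\end{equation}

We remove the dependence on the $k_i$ as in \cite{BG}. Let $\delta_s(m)$ be the infimum of $\dist(\Delta(c),\Z)$ over all expressions with $s$ frequencies. We have $\dist(\omega_k,\Z)\leq C/\jb k$. If some $\jb{k_i}$ exceeds $2C/\delta_{s-1}(m)$, omitting that frequency shows that $\dist(\Delta(c),\Z)\geq\delta_{s-1}(m)/2$. Only finitely many expressions remain, so \eqref{nonzero} gives $\delta_s(m)>0$ by induction on $s$, for every $m\ne0$. For $|m|\geq2rC_E$ the same alternative and \eqref{weak} give
\[
\delta_s(m)\geq\min\Big\{\tfrac12\delta_{s-1}(m),\ \gamma_0\max\big(|m|,2C/\delta_{s-1}(m)\big)^{-r-2}\Big\},
\]
and $\delta_0(m)\geq\gamma_0|m|^{-r-2}$. After $r$ steps we obtain \eqref{div}.
\end{proof}

\section{Long-time orbital stability of superluminal waves}\label{s:stab}

In this section $c$ is a speed for which Proposition \ref{diag} holds. We call a smooth function $G$ on an open subset of $X$ \emph{admissible} if $dG=\Omega(X_G,\cdot)$ for a smooth vector field $X_G$ with values in $X$. The local flow of $X_G$ is then smooth and symplectic. Admissibility is preserved by smooth symplectic changes of variables.

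We use the same notion on $\T\times\R\times\h$, with coordinates $(\theta,J,z)$ and form $d\theta\wedge dJ+\Omega_\h$. There it means that $(\partial G/\partial\overline{z_k})_k$ is a smooth map into $\h$. We give $J$ weight two and $z$ weight one, and put $\rr:=|J|^{1/2}+\|z\|$.

\subsection{Coordinates near the orbit}

\begin{lem}\label{coord}
There is a smooth symplectic diffeomorphism $\Theta$ from a neighborhood of $\T\times\{0\}\times\{0\}$ onto a neighborhood of $\cO$, with $\Theta(\theta,0,0)=\tau_\theta\Phi$, such that
\[
\cE\circ\Theta=\cE(\Phi)+H_2+R_3,\qquad H_2:=cJ+\sum\omega_k|z_k|^2,
\]
where $R_3$ is admissible and $R_3=O(\rr^3)$.
\end{lem}

\begin{proof}
Let $X'$ be the real plane $\{z\e_{1,+}+\overline{z\e_{1,+}}:z\in\C\}$, and let $Y$ be its orthogonal complement. These spaces are translation invariant and $\Omega$-orthogonal. Write $\Phi=\Phi_\flat+\Phi_Y$ accordingly. After a translation, $f$ is even and strictly monotone on $[0,\pi]$, so $\hat f(1)\neq0$. The coefficient of $\e_{1,+}$ in $\Phi$ is a non-zero multiple of $(\sqrt2+c)\hat f(1)$. Thus $\Phi_\flat\neq0$ and $\cP(\Phi_\flat)>0$.

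\smallskip
\textbf{Step 1: The linear part.}
Since $d\cP(u)=\Omega(-\partial_xu,\cdot)$, we have $\ker d\cP(\Phi)=\R\partial_x\Phi\oplus X_1$. The vectors $\Phi_\flat$ and $\partial_x\Phi_\flat$ form a basis of $X'$. So there is a unique linear functional $\beta$ on $\h$ such that
\[
\Psi'z:=\Psi z+\beta(z)\partial_x\Phi\in\R\Phi_\flat\oplus Y .
\]
The map $\Psi'$ is a symplectic isomorphism onto $\ker d\cP(\Phi)\cap(\R\Phi_\flat\oplus Y)$. Let $Uz$ be the $Y$-component of $\Psi'z$. As $d\cP(\Phi)\Phi_\flat\neq0$, the map $U:\h\to Y$ is also a symplectic isomorphism.

Let $\mathcal R_\theta z:=(e^{-in_k\theta}z_k)$, which is the Hamiltonian flow of $\mathcal N(z):=\sum n_k|z_k|^2$. Put
\[
U_\theta:=\tau_\theta U\mathcal R_{-\theta},\qquad U^0z:=\sum\jb k^{1/2}\big(z_k\e_{k,+}+\overline{z_k\e_{k,+}}\big).
\]
Consider the matrix entry of $U_\theta-U^0$ from the variable $\jb k^{1/2}z_k$ to $\e_{l,\sigma}$. For large $|k|$ it depends on $\theta$ only through the factor $e^{i(k-l)\theta}$. By \eqref{decay} and the smoothness of $\Phi$, these entries and all their $\theta$-derivatives are
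\begin{equation}\label{entries}
O\big(\jb k^{-1}\jb{k-l}^{-N}\big)\qquad\text{for every }N .
\end{equation}
In particular $\theta\mapsto U_\theta$ is smooth in operator norm.

\smallskip
\textbf{Step 2: The chart.}
Define
\[
\Theta(\theta,J,z):=\tau_\theta\big(a\Phi_\flat+\Phi_Y\big)+U_\theta z,
\]
where $a>0$ is determined by
\begin{equation}\label{mom}
\cP(\Theta)=a^2\cP(\Phi_\flat)+\cP(\tau_\theta\Phi_Y+U_\theta z)=\cP(\Phi)+J+\mathcal N(z).
\end{equation}
This map is smooth. So is its inverse: $\theta$ is read from the direction of the $X'$-component, then $z$ from the $Y$-component, and then $J$ from \eqref{mom}.

Let $y:=U\mathcal R_{-\theta}z$. For finitely supported $z$ and variations of $z$ we have $d\Theta=-\partial_x\Theta\,d\theta+\tau_\theta(\Phi_\flat\,da+dy)$. Hence
\[
\Theta^*\Omega=d\theta\wedge d(\cP\circ\Theta)+y^*\Omega=d\theta\wedge d(J+\mathcal N)+\big(\Omega_\h-d\theta\wedge d\mathcal N\big)=d\theta\wedge dJ+\Omega_\h .
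\]
By density, $\Theta$ is symplectic.

\smallskip
\textbf{Step 3: The energy.}
Write $\tau_{-\theta}\Theta=\Phi+v$ and $v_1:=\Psi'\mathcal R_{-\theta}z$. Then $v-v_1\in\R\Phi_\flat$, and \eqref{mom} gives $d\cP(\Phi)(v-v_1)=O(\rr^2)$. So $v=v_1+O(\rr^2)$. The functional $\cE-c\cP$ has a critical point at $\Phi$, with Hessian $\Omega(A\cdot,\cdot)$. Therefore
\[
(\cE-c\cP)(\Theta)=(\cE-c\cP)(\Phi)+\sum\nu_k|z_k|^2+O(\rr^3).
\]
Adding $c$ times \eqref{mom}, we find that $R_3=O(\rr^3)$.

Let $u_Y$ denote the $Y$-component of $u$. The function $\cE(u)-\frac12\|u_Y\|_X^2$ is admissible, being the sum of a quadratic form on $X'$ and the integral of a polynomial in $u_1$. The function $(\tau_\theta\Phi_Y,U_\theta z)_X$ is admissible by \eqref{entries}, since $\Phi_Y$ is smooth. It remains to consider
\[
\tfrac12\|U_\theta z\|_X^2-\sum\omega_k|z_k|^2=\tfrac12\big(\|U_\theta z\|_X^2-\|U^0z\|_X^2\big)+\sum(\jb k-\omega_k)|z_k|^2 .
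\]
In the variables $\jb k^{1/2}z_k$ and their conjugates, the matrix of this form and its $\theta$-derivatives have entries $O(\jb k^{-1}\jb{|k|-|l|}^{-N})$. By Schur's test the factor $\jb k^{-1}$ puts its gradient in $\h$. Hence $R_3$ is admissible.
\end{proof}

\subsection{Elimination of the angle}

\begin{lem}\label{nf}
For every $p\geq3$ there is a chart $\Theta_p$, with the same properties as $\Theta$, such that
\[
\cE\circ\Theta_p=\cE(\Phi)+H_2+Z_p+R_p .
\]
Here $Z_p=O(\rr^3)$ is independent of $\theta$, $R_p=O(\rr^p)$, and both are admissible.
\end{lem}

\begin{proof}
The case $p=3$ is Lemma \ref{coord}. Assume the statement for $p$. Let $G=\sum_me^{im\theta}G_m(J,z)$ be the part of weight $p$ in the Taylor expansion of $R_p$. It is admissible. The $G_m$ are polynomials of degree at most $p$ in $z$. By smoothness in $\theta$, their norms and those of their vector fields decay faster than any power of $|m|$.

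Choose a real function $w\in L^1(\R)$ with $\int w(t)e^{ist}dt=1/(is)$ for $|s|\geq1$. It exists because a smooth odd extension of $1/s$ to $[-1,1]$ belongs to $H^1(\R)$. Let
\[
S_t(\theta,J,z):=\big(\theta+ct,\ J,\ (e^{-i\omega_kt}z_k)\big)
\]
be the flow of $H_2$. With $\delta_m:=\gamma|m|^{-b}$ taken from \eqref{div} for $r=p$, set
\[
\chi:=\sum_{m\neq0}\int_\R w(\delta_mt)\,\big(e^{im\theta}G_m\big)\circ S_t\,dt .
\]
The flow acts on $\h$ by symplectic isometries. So the integral multiplies the bounds for $G_m$ and its vector field by at most $\|w\|_{L^1}/\delta_m$. Thus $\chi$ is real, admissible and homogeneous of weight $p$.

For finitely supported $z$, the function $t\mapsto(e^{im\theta}G_m)\circ S_t$ is a trigonometric polynomial. By \eqref{div} its frequencies $s$ satisfy $|s|\geq\delta_m$, so the integral divides each term by $is$. Hence $\frac{d}{dt}\chi\circ S_t|_{t=0}=G-G_0$. By the antisymmetry of the symplectic form this says that
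\[
dH_2(X_\chi)=G_0-G,
\]
and this identity extends to all $z\in\h$ by continuity.

Let $\varphi^s$ be the flow of $X_\chi$. For $0\le s\le1$ and $\rr$ small, it moves $\theta$, $J$ and $z$ by $O(\rr^{p-2})$, $O(\rr^p)$ and $O(\rr^{p-1})$ respectively. So composition with $\varphi^s$ changes any smooth function of size $O(\rr^3)$ by $O(\rr^{p+1})$. It follows that
\[
(H_2+Z_p+R_p)\circ\varphi^1=H_2+\int_0^1(G_0-G)\circ\varphi^s\,ds+(Z_p+R_p)\circ\varphi^1=H_2+Z_p+G_0+R_{p+1},
\]
where $R_{p+1}=O(\rr^{p+1})$ is admissible. Take $\Theta_{p+1}:=\Theta_p\circ\varphi^1$ and $Z_{p+1}:=Z_p+G_0$.
\end{proof}

\begin{proof}[Proof of the stability statement in Theorem \ref{MT2}]
Given $r$, use the coordinates of Lemma \ref{nf} with $p=2r+6$. Near $\cO$, the distance to $\cO$ is comparable to $|J|+\|z\|$. The function $J$ is admissible, with vector field $\partial_\theta$. Therefore, along solutions,
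\[
\frac{dJ}{dt}=-\partial_\theta R_p=O\big((|J|+\|z\|)^{r+3}\big).
\]
This follows from the chain rule for data in $H^2\times H^1$. In integrated form it extends to data in $X$ by continuous dependence.

By Taylor's formula, $|Z_p+R_p|\leq C(J^2+|J|\|z\|+\|z\|^3)$. By Proposition \ref{diag}, $\sum\omega_k|z_k|^2$ is comparable to $\|z\|^2$. Hence, for a large constant $C_0$, the function
\[
\mathcal L:=\cE-\cE(\Phi)-cJ+C_0J^2
\]
is comparable to $J^2+\|z\|^2$ near $\cO$. Initially $\mathcal L\leq C_1\varepsilon^2$. As long as $\mathcal L\leq2C_1\varepsilon^2$, conservation of energy gives $|d\mathcal L/dt|\leq C\varepsilon^{r+3}$. So $\mathcal L$ changes by at most $C\varepsilon^3$ for $|t|\leq\varepsilon^{-r}$. For small $\varepsilon$, a continuity argument shows that the solution exists and satisfies $\mathcal L\leq2C_1\varepsilon^2$ on this whole interval.
\end{proof}

\section{Orbital instability of traveling waves}\label{s:inst}

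We now allow any $V\in C^2(\R)$ and any $c\neq\pm1$. The passage from spectral to orbital instability is classical \cite{GSS2,SS}. We include the argument in the form that we need.

\begin{lem}\label{nonlin}
A traveling wave is exponentially unstable if and only if it is not spectrally stable.
\end{lem}

\begin{proof}
Write solutions as $\tau_{ct}(\Phi+w(t))$, and let $\mathcal M$ be the map $w(0)\mapsto w(1)$. Since $H^1\subset L^\infty$, Duhamel's formula gives $\mathcal M(w)=e^Aw+o(\|w\|_X)$. By \eqref{split}, $e^A$ is a compact perturbation of a unitary operator. So its spectrum outside the closed unit disc consists of isolated eigenvalues of finite multiplicity, which are exponentials of eigenvalues of $A$.

If the wave is spectrally stable, $e^A$ has spectral radius one. For each $\eta>0$ there is then an equivalent norm in which $|\mathcal M(w)|\leq e^\eta|w|$ near $0$. A perturbation of size $\delta$ needs a time at least $\eta^{-1}|\log\delta|-C_\eta$ to reach a given size. As $\eta$ is arbitrary, the wave is not exponentially unstable.

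Otherwise, split the spectrum of $e^A$ by a circle of radius $R>1$, so that $X=X_+\oplus X_-$ with $X_+\neq\{0\}$ and $\partial_x\Phi\in X_-$. There are an equivalent norm $|w|=\max(|w_+|,|w_-|)$ and $\eta>0$ such that
\[
|e^Aw_+|\geq(R+\eta)|w_+|,\qquad|e^Aw_-|\leq(R-\eta)|w_-| .
\]
In a small ball $|w|\leq\varepsilon_1$, the map $\mathcal M$ preserves the cone $|w_+|\geq|w_-|$ and multiplies the norm of its elements by at least $R$. Starting in $X_+$ with size $\delta$, after $O(|\log\delta|)$ steps we reach a point $w$ of the cone with $\varepsilon_1\leq|w|\leq C\varepsilon_1$.

Suppose that $|\Phi+w-\tau_\theta\Phi|\leq|w|/2$ for some $\theta$. Then $\theta=O(|w|)$ modulo the fundamental period, and $\tau_\theta\Phi-\Phi=-\theta\partial_x\Phi+o(|w|)$. So the $X_+$-component of $\Phi+w-\tau_\theta\Phi$ has norm $|w|-o(|w|)$. For small $\varepsilon_1$ this is a contradiction. Hence $\Phi+w$ is at distance at least $\varepsilon_1/2$ from $\cO$ in the new norm.
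\end{proof}

This lemma completes the proof of Theorem \ref{MT2}.

\begin{proof}[Proof of Theorem \ref{MT1}]
Let $|c|<1$ and $y_0:=\sqrt{-\mu_0}>0$. Since $D(iy_0)=2$, we have
\[
F(iy_0,c)=2-2\cosh2\pi cy_0\leq0 .
\]
By \eqref{asym}, $F(iy,c)=e^{2\pi y}(1+o(1))$ as $y\to+\infty$. So $F(iy,c)=0$ for some $y\geq y_0$, and $(1-c^2)y$ is a positive eigenvalue of $A$. In the original variables this eigenvalue is $\lambda=(2\pi/L)(1-c^2)y$, while $\sigma_0=(2\pi/L)^2(1-c^2)\mu_0$. This gives the bound on $\lambda$, and Lemma \ref{nonlin} gives the instability.
\end{proof}

\begin{rem}
The parity index of \cite{JMMP} compares the signs of the same determinant near $0$ and at infinity, and so it depends on the derivative of the period. Testing at the ground state $iy_0$ removes this dependence.
\end{rem}

\end{document}
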